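\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,framed,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\d{\mathrm d}\def\e{\mathrm e}\def\i{\mathrm i}\def\pa{\partial}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\m{{\boldsymbol m}}\def\n{{\boldsymbol n}}\def\s{\mathsf s}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Quantum KP equation and the Bethe ansatz}
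\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the spectral problem for the quantum Kadomtsev--Petviashvili equation on a cylinder, introduced by Kozlowski, Sklyanin and Torrielli.
We prove that their Bethe ansatz, previously verified by computer up to total mass~$8$, is consistent for every mass.
The proof rests on a KP equation satisfied by the currents of fermions with a quartic interaction.
We then show that the Bethe eigenfunctions are complete and compute the Plancherel measure.
This determines the spectrum and all bound states, and gives a complete family of commuting integrals of motion.
Finally, on the torus we construct the commuting integrals and prove that every joint eigenvalue comes from a solution of the Bethe equations.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The quantum KP Hamiltonian}

The Kadomtsev--Petviashvili (KP) equation
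\be
\label{eq:KP}
\varphi_{t\sigma}-\varphi_{xx}-2\beta(\varphi\varphi_\sigma)_\sigma+\gamma\varphi_{\sigma\sigma\sigma\sigma}=0
\ee
is the basic example of an integrable equation in two space dimensions.
Kozlowski, Sklyanin and Torrielli~\cite{KST} quantized it on the cylinder $\sigma\in\R/2\pi\Z$, $x\in\R$, and conjectured that the resulting interacting field theory is integrable.
This conjecture is the subject of the present paper.

The Fourier modes of~$\varphi$ in~$\sigma$ become fields $a_m(x),a_m^\dagger(x)$ ($m\geq1$) on a Fock space, with $[a_m(x),a_n^\dagger(y)]=m\,\delta_{mn}\,\delta(x-y)$.
The \emph{quantum KP Hamiltonian} is
\be
\label{eq:H}
H=\sum_{m\geq1}\int\Bigl(\frac{\pa_xa_m^\dagger\,\pa_xa_m}{m^2}+\gamma m^2a_m^\dagger a_m\Bigr)\d x
+\beta\sum_{m,n\geq1}\int\bigl(a_{m+n}^\dagger a_ma_n+a_m^\dagger a_n^\dagger a_{m+n}\bigr)\d x .
\ee
It describes bosons of all masses $m\geq 1$, which merge and split on contact.
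Throughout, $\beta\neq0$ and~$\gamma$ are arbitrary real numbers, so that KP-I, KP-II and dispersionless KP are all covered.
Besides the case $x\in\R$ (the \emph{line}), we consider $x\in\R/L\Z$ (the \emph{circle}), which corresponds to KP on a torus.

\begin{remark}[Quantum KdV]
If the variable~$x$ is dropped, Eq.~\eqref{eq:H} becomes, up to a factor and an additive constant, the quantum KdV Hamiltonian of Buryak and Rossi~\cite{BR}.
Its spectrum was found by Dubrovin~\cite{Dubrovin} for $\gamma=0$, and by van Ittersum and Ruzza~\cite{IR} to first order in~$\gamma$.
\end{remark}

\subsection{Spectral problem}

The Hamiltonian preserves the subspace~$\mathsf F_M$ of total mass~$M$.
On the line, a vector $f\in\mathsf F_M$ is a collection of functions~$f_\m$, indexed by the compositions $\m=(m_1,\dots,m_N)$ of~$M$, with
\be
\|f\|^2=\sum_{\m}\frac1{m_1\cdots m_N}\int_{C_N}|f_\m(x)|^2\,\d x,\qquad C_N=\{x_1<\dots<x_N\}.
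\ee
On the circle we take $C_N=\{x_1<\dots<x_N<x_1+L\}$, impose
\be
\label{eq:periodic}
f_{m_1,\dots,m_N}(x_1,\dots,x_N)=f_{m_2,\dots,m_N,m_1}(x_2,\dots,x_N,x_1+L),
\ee
and integrate only over $0\leq x_1<\dots<x_N<L$.
We call $f_\circ=f_{1,\dots,1}$ the \emph{top component} of~$f$.

Inside the domains~$C_N$, the Hamiltonian acts as
\begin{align}
\label{eq:bulk}
(\mathcal Hf)_\m&=\sum_{i=1}^N\Bigl(-\frac{\pa_i^2}{m_i}+\gamma m_i^3\Bigr)f_\m+(Tf)_\m,\\
\nonumber
(Tf)_\m(x)&=\beta\sum_{i=1}^Nm_i\sum_{a+b=m_i}f_{\dots,a,b,\dots}(\dots,x_i,x_i,\dots).
\end{align}
Here $\pa_i=\pa/\pa x_i$, the dots stand for unchanged entries, and sums over $a+b=m$ have $a,b\geq1$.
On each wall $x_i=x_{i+1}$ there are two boundary conditions:
\begin{gather}
\label{eq:cont}
f_{\dots,a,b,\dots}=f_{\dots,b,a,\dots},\\
\label{eq:jump}
\Bigl(\frac{\pa_{i+1}}b-\frac{\pa_i}a\Bigr)f_{\dots,a,b,\dots}+\Bigl(\frac{\pa_{i+1}}a-\frac{\pa_i}b\Bigr)f_{\dots,b,a,\dots}=2\beta ab\,f_{\dots,a+b,\dots}.
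\end{gather}
These are the equations of~\cite[Section~6]{KST}, whose wave functions are $f_\m/\sqrt{m_1\cdots m_N}$.
The corresponding self-adjoint operator~$H$ is defined in Section~\ref{sec:operator}.

Set
\be
P(u)=u^3+12\gamma u+4\beta^2,\qquad \zeta(u)=\frac{P(u)}u,\qquad S(u)=\frac{\zeta(u)}{\zeta(-u)}.
\ee
It was shown in~\cite{KST} that~$S$ is the scattering matrix of two particles of mass~$1$.
The test of integrability proposed there is the Bethe ansatz, in which~$f_\circ$ is a sum of plane waves whose coefficients are products of two-particle factors.
The other components are then overdetermined by Eqs.~\eqref{eq:bulk}--\eqref{eq:jump}.
The conjecture is that this system is consistent for all~$M$, and it was verified in~\cite{KST} by computer algebra for $M\leq8$.
Recently, Paletta and Torrielli~\cite{PT} constructed the first higher conserved charge, after regularizing an ultraviolet divergence, and solved the two-body problem in finite volume.
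We are not aware of an earlier solution for general~$M$.

\subsection{Results}

For an entire function~$R$ of $v=(v_1,\dots,v_M)$, define the symmetric entire function
\be
\label{eq:Sh}
\Sh(R)=\sum_{\sigma\in\mathfrak S_M}R(v_{\sigma(1)},\dots,v_{\sigma(M)})\prod_{i<j}\zeta(v_{\sigma(i)}-v_{\sigma(j)}).
\ee
Introduce the polynomials
\be
\label{eq:Rm}
R_m(v_1,\dots,v_m)=\frac m{(2\beta)^{m-1}}\sum_{j=1}^m\frac{(-1)^{j-1}}{(j-1)!\,(m-j)!}\prod_{i\neq j}v_i\qquad(m\geq1).
\ee
Given~$\m$, cut~$v$ into consecutive blocks $v^{(1)},\dots,v^{(N)}$ of lengths $m_1,\dots,m_N$, and write~$|v^{(a)}|$ for the sum of the entries of a block.
We begin with a formula for all components of the Bethe eigenfunctions, which proves the conjecture.

\begin{framed}
\begin{theorem}\label{thm:1}
For all $M\geq1$ and $v\in\C^M$, the functions
\be
\label{eq:Psi}
\Psi_\m(x;v)=\Sh\biggl(\,\prod_{a=1}^NR_{m_a}\bigl(v^{(a)}\bigr)\,\e^{x_a|v^{(a)}|}\biggr)
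\ee
satisfy Eqs.~\eqref{eq:cont} and~\eqref{eq:jump}, and
\be
\mathcal H\Psi(v)=E(v)\Psi(v),\qquad E(v)=\gamma M-\sum_{j=1}^Mv_j^2 .
\ee
\end{theorem}
\end{framed}

The proof, in Section~\ref{sec:proof1}, follows~\cite{IR} in considering commutators of Hamiltonians with fermion bilinears.
There, the Hamiltonians are written as a quadratic plus a quartic expression in fermions, and their commutators with the densities become identities between explicit coefficient functions.
Wick's formula converts between quartic terms and products of two bosons, and the contraction produces a cubic dispersion.
We make a similar computation for the quartic term of the Calogero--Sutherland model.
The computation terminates at first order in the coupling and gives an exact KP equation for the currents (Proposition~\ref{prop:operatorKP}).
The functions~\eqref{eq:Psi} are, up to normalization, matrix elements of products of these currents.

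We turn to completeness on the line.
Let~$h$ be the unique positive solution of $h^2+12\gamma=4\beta^2/h$, and put $g=4\beta^2/h$.
Then
\be
\label{eq:factor}
P(u)=(u+h)\,q(u),\qquad q(u)=u^2-hu+g,
\ee
and both zeros of~$q$ have positive real part.
The \emph{string} of length~$m$ and center~$w$ is
\be
\s_m(w)=\bigl(w+\tfrac{m-1}2h,\ w+\tfrac{m-3}2h,\ \dots,\ w-\tfrac{m-1}2h\bigr).
\ee
For a composition $\n=(n_1,\dots,n_\ell)$ and $w\in\C^\ell$, let~$\s_\n(w)$ be the concatenation of the strings~$\s_{n_a}(w_a)$.
With $g_j=g+j(j+1)h^2$, set
\begin{gather}
\label{eq:cm}
\zeta_{m,n}(u)=\prod_{s\in\s_m(u)}\prod_{s'\in\s_n(0)}\zeta(s-s'),\qquad
c_m=\frac{h^{m-1}}m\prod_{j=1}^{m-1}(g_{j-1}g_j)^{j-m},\\
\mu_\n(w)=\prod_{a=1}^\ell c_{n_a}\prod_{a\neq b}\frac1{\zeta_{n_a,n_b}(w_a-w_b)}.
\end{gather}
We have $\zeta_{m,n}=\zeta_{n,m}$, and $\zeta_{m,n}(-u)=\overline{\zeta_{m,n}(u)}$ for imaginary~$u$.
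Hence
\be
\int F\,\d\mu=\sum_{\ell\geq1}\frac1{\ell!}\sum_{n_1+\dots+n_\ell=M}\int_{(\i\R)^\ell}F(\s_\n(w))\,\mu_\n(w)\,\frac{\d w}{(2\pi\i)^\ell}
\ee
defines a positive measure~$\mu$ on $\C^M/\mathfrak S_M$.
Scalar products are antilinear in the first argument.

\begin{framed}
\begin{theorem}\label{thm:2}
On the line, the map $(Uf)(v)=\langle\Psi(v),f\rangle$, defined for compactly supported $f\in\mathsf F_M$, extends to a unitary isomorphism $U:\mathsf F_M\to L^2(\mu)$.
The operator $UHU^{-1}$ is multiplication by~$E(v)$.
\end{theorem}
\end{framed}

This has the following consequences.

\begin{framed}
\begin{corollary}\label{cor}
On the line, the following hold for every $M\geq 1$.
\begin{enumerate}[{\upshape(i)}]
\item The operators $I_r=U^{-1}\bigl(\sum_j(-\i v_j)^r\bigr)U$, $r\geq1$, are self-adjoint, commute, and have simple joint spectrum. The total momentum is~$I_1$, and $H=I_2+\gamma M$.
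\item The spectrum of~$H$ on~$\mathsf F_M$ is purely absolutely continuous and equals $[E_M,\infty)$, where $E_M=\gamma M-h^2(M^3-M)/12$.
\item There is exactly one bound state of mass~$M$. That is, $H-I_1^2/M$ has the single eigenvalue~$E_M$, and~$I_1$ has simple spectrum on the eigenspace.
\end{enumerate}
\end{corollary}
\end{framed}

\begin{example}
For $M=2$ we have
\[
\Psi_{1,1}=\zeta(v_1-v_2)\,\e^{v_1x_1+v_2x_2}+\zeta(v_2-v_1)\,\e^{v_2x_1+v_1x_2},\qquad \Psi_2=-8\beta\,\e^{(v_1+v_2)x_1}.
\]
At $v=\s_2(w)$, $w\in\i\R$, the first function is $2g\,\e^{w(x_1+x_2)-h(x_2-x_1)/2}$.
The squared norm per unit length is $4g^2/h+32\beta^2=2/c_2$.
This agrees with Theorem~\ref{thm:2}, since the total momentum is~$-2\i w$.
\end{example}

Our last result concerns the circle.
Call~$v$ \emph{regular} if $P(v_i-v_j)\neq0$ for all~$i,j$, and \emph{singular} otherwise.

\begin{framed}
\begin{theorem}\label{thm:3}
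On the circle, $H$ has discrete spectrum on~$\mathsf F_M$.
There are self-adjoint operators~$I_r$ $(r\geq1)$, commuting with each other and with~$H$, which act on the top components of eigenvectors of~$H$ as $\sum_j(-\i\pa_j)^r$.
For every joint eigenvector~$\psi$ there is $v\in\C^M$ such that $I_r\psi=\sum_j(-\i v_j)^r\psi$, $H\psi=E(v)\psi$, and
\be
\label{eq:Bethe}
\e^{Lv_i}\prod_{j\neq i}P(v_j-v_i)=(-1)^{M-1}\prod_{j\neq i}P(v_i-v_j)\qquad(1\leq i\leq M).
\ee
If~$v$ is regular, then~$\psi$ is a multiple of~$\Psi(v)$.
Conversely, $\Psi(v)$ is a nonzero joint eigenvector for every regular solution of Eq.~\eqref{eq:Bethe} with distinct entries.
\end{theorem}
\end{framed}

\subsection{Further comments and open questions}

The factorization of scattering, which is the form of integrability sought in~\cite{KST}, extends to the bound states.
Consider in $\Psi_\circ(x;\s_\n(w))$ the plane wave in which the strings follow one another in a given order.
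Its coefficient is a constant times the product of $\zeta_{n_a,n_b}(w_a-w_b)$ over all pairs with~$a$ before~$b$.
So the exchange of two bound states has amplitude $\zeta_{m,n}(u)/\zeta_{m,n}(-u)$, whatever other particles are present.

The proof of Theorem~\ref{thm:2} follows the contour shifting method of Heckman and Opdam~\cite{HO} for the delta Bose gas; for the propagator of that model see~\cite{BC,PS,TW}.
There are two additional difficulties.
First, the particle number is not conserved. We deal with this by showing that the top components generate~$\mathsf F_M$ under~$H$.
Second, $S$ has three poles. The two unwanted families are removed by the wheel conditions of Feigin and Odesskii~\cite{FO}, which Negu\c t~\cite{Negut} used in a similar way for pairings of shuffle algebras.
On the circle we sum over winding numbers, as was done for particle systems on a ring in~\cite{LSW}.

Two questions remain open.
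We do not express the~$I_r$ through the fields~$a_m$, and so we do not compare~$I_3$ with the charge found in~\cite{PT}.
On the circle, we do not determine which singular solutions of Eq.~\eqref{eq:Bethe}, or which solutions with repeated entries, correspond to eigenvectors.

\subsection*{Outline of the rest of the paper}

Sections~\ref{sec:operator} and~\ref{sec:shuffle} contain preliminaries on the operator~$H$, the shuffle product, and interacting fermions.
Theorem~\ref{thm:1} is proved in Section~\ref{sec:proof1}, Theorem~\ref{thm:2} and Corollary~\ref{cor} in Section~\ref{sec:proof2}, and Theorem~\ref{thm:3} in Section~\ref{sec:proof3}.

\section{The Hamiltonian as a self-adjoint operator}\label{sec:operator}

This section applies to both the line and the circle.
Consider the vectors of~$\mathsf F_M$ whose components have square integrable first derivatives and whose traces satisfy Eq.~\eqref{eq:cont}.
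On this domain, Eq.~\eqref{eq:H} defines the form
\[
\mathfrak h(f',f)=\sum_\m\frac1{m_1\cdots m_N}\sum_i\int\Bigl(\frac{\overline{\pa_if'_\m}\,\pa_if_\m}{m_i}+\gamma m_i^3\,\overline{f'_\m}f_\m\Bigr)\d x+\langle f',Tf\rangle+\langle Tf',f\rangle .
\]
The trace inequality gives $\|Tf\|\leq C(\|\nabla f\|+\|f\|)$.
Hence the last two terms are infinitesimally form bounded with respect to the kinetic energy, and~$\mathfrak h$ is closed and bounded below.
We let~$H$ be the associated self-adjoint operator.
On the circle it has compact resolvent, by Rellich's theorem.

\begin{lemma}\label{lem:domain}\ 
\begin{enumerate}[{\upshape(i)}]
\item\label{it:in} Suppose that the components of~$f$ are smooth up to the boundary and satisfy Eqs.~\eqref{eq:cont} and~\eqref{eq:jump}. Suppose also that they decay rapidly with all derivatives (on the line) or satisfy Eq.~\eqref{eq:periodic} (on the circle). Then $f\in D(H)$ and $Hf=\mathcal Hf$.
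\item\label{it:out} If $f\in D(H)$, then $Hf=\mathcal Hf$ as distributions on each~$C_N$. If moreover, for some~$N$, all $N$-particle components are smooth up to the boundary, then they satisfy Eq.~\eqref{eq:jump}.
\item\label{it:top} If $f\in D(H)$ and $f_\circ=0$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts shows that $\mathfrak h(f',f)-\langle f',\mathcal Hf\rangle$ equals
\[
\sum_\m\sum_{i=1}^{N-1}\frac1{m_1\cdots m_N}\int_{x_i=x_{i+1}}\overline{f'_\m}\,\Bigl(\beta ab\,f_{\dots,a+b,\dots}-\Bigl(\frac{\pa_{i+1}}b-\frac{\pa_i}a\Bigr)f_\m\Bigr),
\]
where $(a,b)=(m_i,m_{i+1})$.
This requires smoothness of~$f_\m$ only for those~$\m$ with $f'_\m\neq0$.
Since~$f'$ satisfies Eq.~\eqref{eq:cont}, the terms $(a,b)$ and $(b,a)$ combine into the difference of the two sides of Eq.~\eqref{eq:jump}.
This proves~\eqref{it:in}.
For~\eqref{it:out}, first take~$f'$ supported away from the walls.
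Then take~$f'$ with only $N$-particle components, supported near an interior point of a wall.

For~\eqref{it:top}, suppose that all $N$-particle components vanish, where $2\leq N\leq M$.
Every composition of~$M$ with $N-1$ parts has a part of the form $a+b$.
So all $(N-1)$-particle components vanish, by~\eqref{it:out} and $\beta\neq0$.
\end{proof}

\section{The shuffle product and interacting fermions}\label{sec:shuffle}

\subsection{The shuffle product}

Let~$\mathsf S_M$ be the space of symmetric entire functions of~$M$ variables.
The shuffle product (cf.~\cite{FO,SV}) of $F\in\mathsf S_a$ and $G\in\mathsf S_b$ is
\be
\label{eq:shuffle}
(F*G)(v)=\sum_{\substack{I\sqcup J=\{1,\dots,a+b\}\\ |I|=a}}F(v_I)\,G(v_J)\prod_{i\in I,\,j\in J}\zeta(v_i-v_j).
\ee
It makes $\mathsf S=\bigoplus_M\mathsf S_M$ an associative algebra, and $\Sh(R)*\Sh(R')=\Sh(R\otimes R')$.
Multiplication by $\sum_jv_j^r$ is a derivation~$D_r$ of~$\mathsf S$, and~$\e^{xD_1}$ is an automorphism.
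Let $e_r=v_1^r\in\mathsf S_1$ and
\be
\label{eq:J}
J_m=\frac m{(m-1)!\,(-2\beta)^{m-1}}\,(\ad e_1)^{m-1}e_0\in\mathsf S_m .
\ee
Expanding the commutators gives $J_m=\Sh(R_m)$.
Therefore
\be
\label{eq:Psishuffle}
\Psi_\m(x;\,\cdot\,)=\bigl(\e^{x_1D_1}J_{m_1}\bigr)*\dots*\bigl(\e^{x_ND_1}J_{m_N}\bigr).
\ee

\subsection{Fermions with a quartic interaction}\label{sec:CS}

In this subsection we assume $g<h^2/4$, and choose $\kappa\in(0,1)$ with $g=\kappa(1-\kappa)h^2$.
For variables $y_1>\dots>y_M>0$, write
\[
\theta_i=y_i\frac\pa{\pa y_i},\qquad V_{ij}=\frac{y_iy_j}{(y_i-y_j)^2},\qquad p_m=\sum_iy_i^m,
\]
and consider the Calogero--Sutherland Hamiltonians
\be
G_1=\frac h2\sum_i\theta_i^2+\frac gh\sum_{i<j}V_{ij},\qquad
G_2=h^2\sum_i\Bigl(\frac{\theta_i^3}3-\frac{\theta_i}{12}\Bigr)+g\sum_{i<j}V_{ij}(\theta_i+\theta_j).
\ee
On antisymmetric functions, the single sums are quadratic in fermions and the terms proportional to~$g$ are quartic.
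The currents~$p_m$ are the bosons of the boson-fermion correspondence.

We use two classical facts; see~\cite{OP} and~\cite[Chapter~VI, Sections~3, 6 and~10]{Mac}.
For a partition $\nu=(\nu_1,\dots,\nu_M)$, let~$\mathsf P_\nu$ be the monic Jack polynomial with parameter $\alpha=1/\kappa$, and put
\[
\lambda_i=\nu_i+\tfrac\kappa2(M+1-2i),\qquad \phi_\nu=\mathsf P_\nu(y)\prod_{i<j}\biggl(\frac{y_i-y_j}{\sqrt{y_iy_j}}\biggr)^{\!\kappa}.
\]
(At $\kappa=1$ these are Slater determinants.)
First,
\be
\label{eq:Jack}
G_1\phi_\nu=\frac h2\sum_i\lambda_i^2\,\phi_\nu,\qquad G_2\phi_\nu=h^2\sum_i\Bigl(\frac{\lambda_i^3}3-\frac{\lambda_i}{12}\Bigr)\phi_\nu .
\ee
Second, if $\nu_1>\dots>\nu_M$ and $\nu+\square_i$ has one more box in row~$i$, the Pieri rule reads
\be
\label{eq:Pieri}
p_1\phi_\nu=\sum_{i=1}^M\prod_{j<i}\biggl(1+\frac{\kappa(1-\kappa)}{(\lambda_j-\lambda_i)(\lambda_j-\lambda_i-1)}\biggr)\phi_{\nu+\square_i}.
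\ee

Fix~$\nu$ with $\nu_i-\nu_{i+1}>M$ for all $i<M$, and set $v_i=h(\lambda_i+\frac12)$.
By Eq.~\eqref{eq:Jack}, adding a box to row~$i$ increases the eigenvalue of~$G_r$ by~$v_i^r$, for $r=1,2$.
For an operator~$X$ on the span of the~$\phi_{\nu'}$, define
\[
\langle X\rangle=\prod_{i<j}\bigl((v_i-v_j)^2-h^2\bigr)\cdot\bigl(\text{coefficient of }\phi_{\nu+(1,\dots,1)}\text{ in }X\phi_\nu\bigr).
\]
Then
\be
\label{eq:adG}
\bigl\langle[G_r,X]\bigr\rangle=\sum_iv_i^r\,\langle X\rangle\qquad(r=1,2).
\ee
The next lemma is a form of the shuffle realization of Schiffmann and Vasserot~\cite[Corollary~6.4]{SV}; see also~\cite{AS}.
We include the short proof.

\begin{lemma}\label{lem:matrix}
Let $\hat e_r=(\ad G_1)^rp_1$. Then $\langle\hat e_{r_1}\cdots\hat e_{r_M}\rangle=(e_{r_1}*\dots*e_{r_M})(v)$.
\end{lemma}

\begin{proof}
Each factor adds one box, and each row must receive exactly one.
The coefficient is thus a sum over $\sigma\in\mathfrak S_M$, where~$\hat e_{r_a}$ fills row~$\sigma(a)$ and contributes $v_{\sigma(a)}^{r_a}$ times a Pieri coefficient.
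Consider rows $j<i$ and put $u=v_j-v_i$.
If row~$i$ is filled before row~$j$, the factor of this pair in Eq.~\eqref{eq:Pieri} is
\[
1+\frac g{u(u-h)}=\frac{\zeta(u)}{u^2-h^2}.
\]
Otherwise it is $1+g/(u(u+h))=\zeta(-u)/(u^2-h^2)$.
Since operators further to the left act later, the numerators multiply to $\prod_{a<b}\zeta(v_{\sigma(a)}-v_{\sigma(b)})$.
\end{proof}

\section{Bethe eigenfunctions}\label{sec:proof1}

\subsection{A KP equation for the currents}

Krichever~\cite{Krichever} showed that the poles of rational solutions of KP follow the Calogero--Moser flows.
The second identity below is an operator counterpart of this fact: $\ad G_1$ and $\ad G_2$ play the roles of~$\pa_x$ and~$\pa_t$ in Eq.~\eqref{eq:KP}.

\begin{proposition}\label{prop:operatorKP}
In the setting of Section~\ref{sec:CS}, we have
\begin{align}
\label{eq:op1}
\bigl[[G_1,p_a],p_b\bigr]&=h\,ab\,p_{a+b},\\
\label{eq:op2}
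[G_2,p_m]-\frac1m\bigl[G_1,[G_1,p_m]\bigr]&=-\gamma(m^3-m)\,p_m+\frac g2\sum_{a+b=m}ab\,p_ap_b .
\end{align}
\end{proposition}

\begin{proof}
From $\theta_iy_i^m=y_i^m(\theta_i+m)$ we get $[G_1,p_m]=hm\sum_iy_i^m(\theta_i+\frac m2)$, which implies Eq.~\eqref{eq:op1}.
Next, we have $\theta_i(V_{ij})=-\theta_j(V_{ij})=-V_{ij}\frac{y_i+y_j}{y_i-y_j}$, and so
\begin{align*}
\frac1m\bigl[G_1,[G_1,p_m]\bigr]&=h^2m\sum_iy_i^m\bigl(\theta_i+\tfrac m2\bigr)^2+g\sum_{i<j}V_{ij}\,(y_i+y_j)\frac{y_i^m-y_j^m}{y_i-y_j},\\
[G_2,p_m]&=h^2m\sum_iy_i^m\bigl(\theta_i+\tfrac m2\bigr)^2+\frac{h^2(m^3-m)}{12}p_m+gm\sum_{i<j}V_{ij}\,(y_i^m+y_j^m).
\end{align*}
In the difference, the coefficient function of the quartic part is a polynomial:
\[
V_{ij}\biggl(m(y_i^m+y_j^m)-(y_i+y_j)\frac{y_i^m-y_j^m}{y_i-y_j}\biggr)
=\theta_i\theta_j\biggl(\frac{y_i^{m+1}-y_j^{m+1}}{y_i-y_j}\biggr)=\sum_{a+b=m}ab\,y_i^ay_j^b .
\]
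Wick's formula takes the form $\sum_{i\neq j}y_i^ay_j^b=p_ap_b-p_{a+b}$.
Since $\sum_{a+b=m}ab=(m^3-m)/6$, the left-hand side of Eq.~\eqref{eq:op2} equals
\[
\frac{h^2-g}{12}(m^3-m)\,p_m+\frac g2\sum_{a+b=m}ab\,p_ap_b .
\]
It remains to recall that $g-h^2=12\gamma$.
\end{proof}

\begin{corollary}\label{cor:relations}
For all real $\beta\neq0$ and~$\gamma$, the following relations hold in~$\mathsf S$:
\begin{gather}
\label{eq:R1}
[J_a,J_b]=0,\qquad [D_1J_a,J_b]=-2\beta\frac{a^2b^2}{a+b}J_{a+b},\\
\label{eq:R3}
-\frac1mD_1^2J_m+\gamma m^3J_m+\beta m\sum_{a+b=m}J_a*J_b=(\gamma m-D_2)J_m .
\end{gather}
\end{corollary}

The relations~\eqref{eq:R1}, and Eq.~\eqref{eq:R3} for $m=2$, appear in another normalization in~\cite{AS,SV}.

\begin{proof}
After multiplication by a power of~$\beta$, each relation is a polynomial identity in $\beta$, $\gamma$ and~$v$.
We may therefore restrict to the nonempty open set of parameters where $g<h^2/4$.
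We may also restrict to the points~$v$ of Section~\ref{sec:CS}, which are Zariski dense in~$\C^M$; here $M=a+b$ or $M=m$.

Replace~$e_r$ by~$\hat e_r$ in Eq.~\eqref{eq:J}.
By Eq.~\eqref{eq:op1}, the result is
\[
\hat J_m=m\rho^{m-1}p_m,\qquad\rho=-\frac h{2\beta}.
\]
We have $h/\rho=-2\beta$ and $\rho g/2=-\beta$.
So Proposition~\ref{prop:operatorKP} says that the~$\hat J_m$ satisfy Eqs.~\eqref{eq:R1} and~\eqref{eq:R3} with~$\ad G_r$ in place of~$D_r$.
Now apply~$\langle\,\cdot\,\rangle$.
As $D_1e_r=e_{r+1}$ and $[G_1,\hat e_r]=\hat e_{r+1}$, Lemma~\ref{lem:matrix} turns each term without~$G_2$ into the corresponding term in~$\mathsf S$.
The term with~$G_2$ is covered by Eq.~\eqref{eq:adG}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

\begin{proof}
We use Eq.~\eqref{eq:Psishuffle}, in which~$\pa_i$ acts as~$D_1$ on the $i$th factor.
On the wall $x_i=x_{i+1}$, the automorphism~$\e^{x_iD_1}$ can be pulled out of the two adjacent factors.
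So Eq.~\eqref{eq:cont} follows from $[J_a,J_b]=0$, and Eq.~\eqref{eq:jump} follows from
\[
-\frac1a[D_1J_a,J_b]-\frac1b[D_1J_b,J_a]=2\beta ab\,J_{a+b},
\]
which holds by Eq.~\eqref{eq:R1}.
By Eq.~\eqref{eq:R3}, the terms of index~$i$ in Eq.~\eqref{eq:bulk} act on the $i$th factor as $\gamma m_i-D_2$.
Since~$D_2$ is a derivation, the sum over~$i$ is $(\gamma M-D_2)\Psi_\m=E(v)\Psi_\m$.
\end{proof}

\section{Completeness of the Bethe eigenfunctions}\label{sec:proof2}

\subsection{The heat semigroup}

In this subsection we treat the line and the circle together.
Let $\mathcal D=C_c^\infty(C_M)$ and $\tau(x)=(x_2,\dots,x_M,x_1+L)$.
For $f\in\mathcal D$, let $[f]\in\mathsf F_M$ have top component~$f$ on the line and $\sum_{r\in\Z}f\circ\tau^r$ on the circle, all other components being zero.
Put $\hat f(v)=\int\e^{-v\cdot y}f(y)\,\d y$.

Let~$k$ range over~$\{0\}$ on the line and over~$\Z^M$ on the circle, and set
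\be
A_k(v)=\e^{Lk\cdot v}\prod_{i<j}\frac{S(v_j-v_i)^{k_i-k_j}}{\zeta(v_i-v_j)}.
\ee
Let $\xi^k\in\R^M$ be the permutation of $(h+1)(1,2,\dots,M)$ such that, for $i<j$, we have $\xi^k_i<\xi^k_j$ if and only if $k_i\geq k_j$.

\begin{proposition}\label{prop:heat}
For $f\in\mathcal D$ and $t>0$, we have
\be
\label{eq:heat}
\bigl(\e^{-tH}[f]\bigr)_\m(x)=\sum_k\int_{\re v=\xi^k}\Psi_\m(x;v)\,\e^{-tE(v)}A_k(v)\hat f(v)\,\frac{\d v}{(2\pi\i)^M}.
\ee
\end{proposition}

\begin{proof}
Denote the right-hand side by~$u_t$.
We first estimate it, then check the equations, and finally compute its limit as $t\to0$.

Let $x\in\overline{C_N}$, and let $\tilde x\in\overline{C_M}$ be obtained by repeating each~$x_a$ exactly~$m_a$ times.
Expand~$\Psi_\m$ by Eq.~\eqref{eq:Sh} and write~$\hat f$ as an integral over $y\in C_M$.
The term indexed by $(\sigma,k)$ has the integrand
\be
\label{eq:term}
f(y)\,R(v)\,\e^{-v\cdot d-tE(v)}\prod_{i<j}S(v_j-v_i)^{\epsilon_{ij}}.
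\ee
Here~$R$ is the permuted product of the polynomials~$R_{m_a}$, and
\[
d=y-z,\qquad z_{\sigma(j)}=\tilde x_j+Lk_{\sigma(j)},\qquad
\epsilon_{ij}=k_i-k_j+\begin{cases}1,&\sigma^{-1}(i)>\sigma^{-1}(j),\\0,&\text{otherwise.}\end{cases}
\]
By Eq.~\eqref{eq:factor}, $S(u)=S(-u)^{-1}$ is holomorphic and bounded for $\re u\geq h+1$.
So the integrand~\eqref{eq:term} is holomorphic on the convex tube
\be
\label{eq:tube}
\operatorname{sgn}(\epsilon_{ij})\,\re(v_j-v_i)\geq h+1\qquad\text{for all }i<j\text{ with }\epsilon_{ij}\neq0,
\ee
and this tube contains the contour $\re v=\xi^k$.

On the line, $\epsilon_{ij}=1$ implies $z_i\geq z_j$.
On the circle, $L(\epsilon_{ij}-1)\leq z_i-z_j\leq L\epsilon_{ij}$, whence $|d_j-d_i-L\epsilon_{ij}|<L$.
In both cases $d_j-d_i$ has the sign of~$\epsilon_{ij}$ when $\epsilon_{ij}\neq0$, and $|\epsilon_{ij}|\leq C(1+\|d\|)$.
We may therefore move the contour within the tube to $v=\xi^k+d/(2t)+\i\eta$, $\eta\in\R^M$.
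There
\[
\re\Bigl(t\sum_jv_j^2-v\cdot d\Bigr)=t\|\xi^k\|^2-t\|\eta\|^2-\frac{\|d\|^2}{4t}.
\]
It follows that, for $0<t\leq t_0$, the $v$-integral of~\eqref{eq:term} is bounded by
\be
\label{eq:gauss}
C\,t^{-K}|f(y)|\,\exp\Bigl(C\|d\|-\frac{\|d\|^2}{4t}\Bigr),
\ee
with $C,K$ independent of $x,y,k,t$.
The same holds for each derivative in~$x$ and~$t$.
Thus the sum over~$k$ converges with all derivatives, $u_t$ is smooth up to the boundary, and on the line it decays rapidly with all derivatives.

By Theorem~\ref{thm:1}, $u_t$ satisfies Eqs.~\eqref{eq:cont} and~\eqref{eq:jump}, and $\pa_tu_t=-\mathcal Hu_t$.
On the circle we must also check Eq.~\eqref{eq:periodic}.
Regard $(\sigma,k)$ as the affine map $\varpi:\tilde x\mapsto z$; the numbers~$\epsilon_{ij}$ depend only on the set~$\varpi(C_M)$.
The rotation in Eq.~\eqref{eq:periodic} replaces~$\tilde x$ by~$\tau^{m_1}\tilde x$, and $\tau(C_M)=C_M$.
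So the term~$\varpi$ on the right of Eq.~\eqref{eq:periodic} and the term~$\varpi\tau^{m_1}$ on the left have the same integrand.
Both contours lie in the tube~\eqref{eq:tube}, so the two terms are equal.
Lemma~\ref{lem:domain}\eqref{it:in} now gives $u_t\in D(H)$ and $\pa_tu_t=-Hu_t$.
Hence $u_t=\e^{-(t-s)H}u_s$ for $0<s<t$.

Consider the terms with $\m=(1,\dots,1)$ and all $\epsilon_{ij}=0$.
They are those with $z=x$ on the line and $z=\tau^rx$ on the circle.
Each equals $\e^{-t\gamma M}(\e^{t\Delta}f)(z)$, where~$\Delta$ is the Laplacian of~$\R^M$, so their sum tends to~$[f]$ as $t\to0$.
In every other term $z\notin C_M$, so $\|d\|\geq\operatorname{dist}(\operatorname{supp}f,\pa C_M)>0$.
By the bound~\eqref{eq:gauss}, the sum of these terms tends to zero in norm.
Thus $u_s\to[f]$, and $u_t=\e^{-tH}[f]$.
\end{proof}

\subsection{Strings and wheel conditions}

Let $\omega(u)=q(u+\frac h2)=u^2+g-\frac{h^2}4$.
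Its zeros satisfy $|\re u|<h/2$.
Let~$\mathsf W_M$ be the set of $F\in\mathsf S_M$ such that
\be
\label{eq:wheel}
F\bigl(w+\tfrac h2,\,w-\tfrac h2,\,z,\,v_4,\dots,v_M\bigr)\quad\text{is divisible by}\quad\omega(z-w).
\ee
(For $M\leq2$ there is no condition.)
This set is stable under $v\mapsto-v$.
For $m\geq n$, define the even polynomial
\[
W_{m,n}(u)=W_{n,m}(u)=\prod_{s\in\s_{m-1}(u)}\prod_{s'\in\s_n(0)}\omega(s-s'),
\]
and put $Z_{m,n}=\zeta_{m,n}/W_{m,n}$ for all $m,n\geq1$.

\begin{lemma}\label{lem:wheel}\ 
\begin{enumerate}[{\upshape(i)}]
\item\label{it:w1} For every entire~$R$, we have $\Sh(R)\in\mathsf W_M$.
\item\label{it:w2} If $F\in\mathsf W_M$, then $F(\s_\n(w))$ is divisible by $\prod_{a<b}W_{n_a,n_b}(w_a-w_b)$.
\item\label{it:w3} With~$j$ running through $\frac{|m-n|}2,\frac{|m-n|}2+1,\dots,\frac{m+n}2-1$, we have
\be
\label{eq:Z}
Z_{m,n}(u)=\prod_j\frac{\bigl(u+h(j+1)\bigr)\,q(u-hj)}{u-hj}.
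\ee
In particular, $1/Z_{m,n}$ is holomorphic and bounded for $-h/2\leq\re u\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:w1} Specialize $v_1,v_2,v_3$ as in Eq.~\eqref{eq:wheel}.
The terms of Eq.~\eqref{eq:Sh} in which~$v_2$ precedes~$v_1$ vanish, because $\zeta(-h)=0$.
In each remaining term, $v_1$ precedes~$v_3$ or~$v_3$ precedes~$v_2$.
So the term contains $q(v_1-v_3)$ or $q(v_3-v_2)$, and both equal $\omega(z-w)$.
The denominators $v_i-v_j$ are coprime to $\omega(z-w)$, since $\omega(\pm h/2)=g\neq0$.

\eqref{it:w2} The midpoints of consecutive entries of~$\s_m(w)$ form~$\s_{m-1}(w)$.
So $F(\s_m(w),z_1,z_2,\dots)$ is divisible by each $\omega(z_i-s)$ with $s\in\s_{m-1}(w)$.
These polynomials are pairwise coprime, because the real parts of the zeros of~$\omega$ differ by less than~$h$.
Hence their product divides it.
Specializing the~$z_i$ to the other strings gives divisibility by $W_{n_a,n_b}(w_a-w_b)$ whenever $n_a\geq n_b$.
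The polynomials belonging to different pairs $\{a,b\}$ are again coprime.

\eqref{it:w3} Let $m\geq n$. Since $\zeta(u)=\frac{u+h}u\,\omega(u-\frac h2)$, telescoping gives
\[
\prod_{s\in\s_m(u)}\zeta(s-s')=\frac{u-s'+\frac{m+1}2h}{u-s'-\frac{m-1}2h}\;q\bigl(u-s'-\tfrac{m-1}2h\bigr)\prod_{s\in\s_{m-1}(u)}\omega(s-s').
\]
Take the product over $s'\in\s_n(0)$, using the symmetry $s'\mapsto-s'$ in the numerator of the fraction.
This proves Eq.~\eqref{eq:Z}.
Every zero of~$Z_{m,n}$ thus has $\re u\leq-h$ or $\re u>0$, and $1/Z_{m,n}$ vanishes at infinity.
\end{proof}

Call an entire function \emph{tempered} if it is polynomially bounded on every tube $\|\re v\|\leq C$.
Call it \emph{rapid} if it decays faster than any power on every such tube.
By the maximum principle, both properties survive division by a nonzero affine linear function when the quotient is entire.
In particular, $\Psi_\m(x;\,\cdot\,)$ is a tempered element of~$\mathsf W_M$, with bounds locally uniform in~$x$.

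The density~$\mu_\n$ may have poles on $(\i\R)^\ell$.
However, if $F,G\in\mathsf W_M$, then Lemma~\ref{lem:wheel} shows that $FG\mu_\n$ is an entire function of~$w$ divided by $\prod_{a\neq b}Z_{n_a,n_b}(w_a-w_b)$.
Consequently,
\be
\label{eq:integrable}
FG\in L^1(\mu)\qquad\text{if }F,G\in\mathsf W_M,\ F\text{ is rapid and }G\text{ is tempered}.
\ee

\begin{proposition}\label{prop:strings}
For all rapid $F\in\mathsf W_M$ and all $y\in\R^M$, we have
\be
\label{eq:strings}
\int_{\re v=\xi^0}\frac{F(v)\,\e^{-v\cdot y}}{\prod_{i<j}\zeta(v_i-v_j)}\,\frac{\d v}{(2\pi\i)^M}=\int F(v)\,\Psi_\circ(y;-v)\,\d\mu(v).
\ee
\end{proposition}

\begin{proof}
We use induction on~$M$; for $M=1$ this is Cauchy's theorem.
Write $v'=(v_1,\dots,v_{M-1})$ and
\[
G(v')=\Psi_\circ(y_1,\dots,y_{M-1};-v'),\qquad X(v',z)=F(v',z)\,G(v')\,\e^{-zy_M}\prod_{i<M}\zeta(z-v_i).
\]
By Eq.~\eqref{eq:shuffle}, we have $F(v)\Psi_\circ(y;-v)=\sum_jX(v\setminus v_j,v_j)$.
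Let~$v$ be a union of strings with distinct imaginary centers.
Since $\zeta(-h)=0$, the $j$th term vanishes unless~$v_j$ is the first entry of a string.
So the right-hand side of Eq.~\eqref{eq:strings} is a sum over compositions of~$M$ with one marked part.
We show that the left-hand side produces the same terms, each as an absolutely convergent integral.

The function
\[
\widetilde F(v')=\int_{\re z=\varrho}\frac{F(v',z)\,\e^{-zy_M}}{\prod_{i<M}\zeta(v_i-z)}\,\frac{\d z}{2\pi\i}
\]
does not depend on $\varrho>h+\max_i\re v_i$.
It is therefore entire, and it is a rapid element of~$\mathsf W_{M-1}$.
By induction, the left-hand side of Eq.~\eqref{eq:strings} equals $\int\widetilde FG\,\d\mu$, with the measure for mass $M-1$.

Take $v'=\s_\n(w)$ with $\ell$ distinct imaginary centers, and move the $z$-contour to $\re z=0$.
By Lemma~\ref{lem:wheel}\eqref{it:w2}, the integrand is a rapid function of~$z$ divided by $\prod_aZ_{n_a,1}(w_a-z)$.
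By Eq.~\eqref{eq:Z}, its only possible poles with $\re z\geq0$ are simple poles at $z_a=w_a+\frac{n_a+1}2h$.

In the integral over $\re z=0$, the full integrand is $\mu_{(\n,1)}(w,z)\,X(v',z)$.
It is integrable, because all polynomials~$W$ in the denominator cancel against~$F$ and~$G$.
This integral accounts for the terms whose marked part equals~$1$: the mark has $\ell+1$ possible positions, and $(\ell+1)/(\ell+1)!=1/\ell!$.

Now consider the residue at~$z_a$, and put $m=n_a$.
Let $\n^+,w^+$ be obtained from $\n,w$ by replacing~$n_a$ with $m+1$ and~$w_a$ with $w_a^+=w_a+h/2$.
Then $(v',z_a)$ is a permutation of~$\s_{\n^+}(w^+)$.
From $\zeta(jh)=\frac{j+1}jg_{j-1}$ and $\zeta(-jh)=\frac{j-1}jg_j$ we find
\[
\operatorname*{Res}_{z=z_a}\frac1{\zeta_{m,1}(w_a-z)}=\frac{hm}{g_1\cdots g_m},\qquad
\zeta_{1,m}(z_a-w_a)=(m+1)\,g_0\cdots g_{m-1}.
\]
By Eq.~\eqref{eq:cm}, the ratio of these two numbers is $c_{m+1}/c_m$.
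It follows that the residue, multiplied by $\mu_\n(w)G(v')$, equals
\be
\label{eq:residue}
\mu_{\n^+}(w^+)\,X(v',z_a).
\ee
In this expression, the denominators which involve~$w_a$ are
\[
\prod_{b\neq a}\zeta_{m,n_b}(w_a-w_b)\,\zeta_{m+1,n_b}(w_b-w_a^+).
\]
The polynomials~$W_{m,n_b}$ cancel against $G(\s_\n(w))$, and the~$W_{m+1,n_b}$ against $F(\s_{\n^+}(w^+))$.
The same happens for the pairs not containing~$a$.
So~\eqref{eq:residue} is a rapid function of~$w$ divided by a product of functions~$Z$.
When $\re w_a$ moves from~$0$ to~$-h/2$, all their arguments stay in the strip of Lemma~\ref{lem:wheel}\eqref{it:w3}.
We can therefore move the contour to $w_a^+\in\i\R$.
The result is the term in which the $a$th part of~$\n^+$ is marked, and every term with marked part at least~$2$ arises exactly once.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

\begin{proof}
The measure~$\mu$ is carried by the closed set $\Sigma\subset\C^M/\mathfrak S_M$ of unions of strings with imaginary centers.
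On~$\Sigma$ we have $\bar v=-v$, so $\overline{\Psi_\m(x;v)}=\Psi_\m(x;-v)$.
Also,
\be
\label{eq:energy}
E(\s_\n(w))=\gamma M+\sum_a\Bigl(n_a|w_a|^2-\frac{h^2}{12}(n_a^3-n_a)\Bigr),
\ee
so the sets $\Sigma\cap\{E\leq C\}$ are compact.

Let $f'\in\mathsf F_M$ be compactly supported and let $f\in\mathcal D$.
Then~$Uf'$ is the restriction of a tempered element of~$\mathsf W_M$, and~$U[f]$ is the restriction of a rapid one.
By Eq.~\eqref{eq:integrable}, both $U[f]$ and $\e^{-tE}Uf'$ belong to~$L^2(\mu)$ for $t>0$.
Apply Proposition~\ref{prop:strings} to $F=\Psi_\m(x;\,\cdot\,)\,\e^{-tE}$, and integrate against~$f(y)$ and~$\overline{f'_\m(x)}$.
By Proposition~\ref{prop:heat}, we obtain
\be
\label{eq:Parseval}
\langle f',\e^{-tH}[f]\rangle=\int\overline{Uf'}\,\e^{-tE}\,U[f]\,\d\mu .
\ee
Hence $\e^{-tH}[f]\mapsto\e^{-tE}U[f]$ extends to a linear isometry $\widetilde U:\mathsf K\to L^2(\mu)$, where~$\mathsf K$ is the closed span of the vectors $\e^{-tH}[f]$.
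It intertwines~$\e^{-tH}$ and~$\e^{-tE}$.

The space~$\mathsf K$ is invariant under the self-adjoint operators~$\e^{-tH}$ and contains all~$[f]$.
If $\psi\perp\mathsf K$, then $\e^{-H}\psi$ lies in $D(H)\cap\mathsf K^\perp$ and so has zero top component.
By Lemma~\ref{lem:domain}\eqref{it:top}, $\psi=0$.
Thus $\mathsf K=\mathsf F_M$.

We claim that a function~$\chi$ vanishes almost everywhere if
\be
\label{eq:claim}
\e^{-tE}\chi\in L^2(\mu)\quad\text{and}\quad\int\bar\chi\,\e^{-tE}\,U[f]\,\d\mu=0\qquad(t>0,\ f\in\mathcal D).
\ee
For a symmetric polynomial~$Q$, integration by parts gives $U[Q(\pa)f]=Q\cdot U[f]$.
Replacing~$f$ by~$Q(\pa)f$ and using the injectivity of the Laplace transform, we get
\[
\int_{E\leq C}Q\,\bar\chi\,\e^{-E}\,U[f]\,\d\mu=0\qquad(C\in\R).
\]
Symmetric polynomials separate the points of~$\Sigma$, and on~$\Sigma$ they are closed under complex conjugation.
By the Stone--Weierstrass theorem, $\bar\chi\,U[f]=0$ almost everywhere, simultaneously for all~$f$ in a countable dense subset of~$\mathcal D$.
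For almost every $v=\s_\n(w)$, the entries of~$v$ are distinct and $\prod_{i<j}\zeta(v_i-v_j)\neq0$.
Then $\Psi_\circ(\,\cdot\,;v)\neq0$, so $U[f](v)\neq0$ for some such~$f$.
This proves the claim.

The claim shows that~$\widetilde U$ is surjective.
By Eq.~\eqref{eq:Parseval}, it also applies to $\chi=Uf'-\widetilde Uf'$.
Hence~$\widetilde U$ extends~$U$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}
The functions $\sum_j(-\i v_j)^r$ are real on~$\Sigma$ and separate its points.
Translation of all~$x_a$ by~$s$ multiplies~$\Psi(v)$ by $\e^{s\sum_jv_j}$.
This gives~(i).
Each~$\mu_\n$ is positive and finite almost everywhere, and the function~\eqref{eq:energy} is a nonconstant polynomial on~$(\i\R)^\ell$.
Its smallest value is~$E_M$, attained for $\n=(M)$, which gives~(ii).
Finally, $H-I_1^2/M$ corresponds to the constant~$E_M$ for $\n=(M)$, and to a nonconstant polynomial when $\ell\geq2$.
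This gives~(iii).
\end{proof}

\section{The spectrum on the circle}\label{sec:proof3}

\subsection{Commuting integrals}

\begin{lemma}\label{lem:integrals}
On each eigenspace of~$H$ there are commuting Hermitian operators~$I_r$ $(r\geq1)$ such that $(I_r\psi)_\circ=\mathcal I_r\psi_\circ$, where $\mathcal I_r=\sum_j(-\i\pa_j)^r$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:heat}, applying~$\mathcal I_r$ to the top component of $\e^{-tH}[f]$ has the same effect as replacing~$f$ by~$\mathcal I_rf$.
Since $\langle[f'],u\rangle=\int_{C_M}\overline{f'}\,u_\circ$, we get
\[
\bigl\langle[\mathcal I_rf'],\e^{-tH}[f]\bigr\rangle=\bigl\langle[f'],\e^{-tH}[\mathcal I_rf]\bigr\rangle\qquad(f,f'\in\mathcal D,\ t>0).
\]
By the injectivity of the Laplace transform, the same identity holds with~$\e^{-tH}$ replaced by the orthogonal projection~$\Pi$ onto an eigenspace.
This eigenspace is finite dimensional, and by Lemma~\ref{lem:domain}\eqref{it:top} it consists of the vectors~$\Pi[f]$.
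The identity then shows that $I_r\Pi[f]=\Pi[\mathcal I_rf]$ is well defined and Hermitian.
It also shows that $\langle[f'],I_r\psi\rangle=\langle[\mathcal I_rf'],\psi\rangle$ for all~$\psi$ in the eigenspace.
The~$I_r$ commute because the~$\mathcal I_r$ do.
\end{proof}

We denote the orthogonal sum of these operators over all eigenspaces again by~$I_r$.

\subsection{Proof of Theorem~\ref{thm:3}}

\begin{proof}
The first two assertions follow from Section~\ref{sec:operator} and Lemma~\ref{lem:integrals}.
Let~$\psi$ be a joint eigenvector.
Since $\psi_\circ\neq0$, there is $v^0\in\C^M$ with $Q(\pa)\psi_\circ=Q(v^0)\psi_\circ$ for all symmetric polynomials~$Q$.
The top component of Eq.~\eqref{eq:bulk} shows that the eigenvalue of~$H$ is~$E(v^0)$.
Moreover, $\prod_j(\pa_i-v^0_j)\,\psi_\circ=0$ for each~$i$, so~$\psi_\circ$ is an exponential polynomial on the convex set~$C_M$.
We may thus write
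\[
\psi_\circ(x)=\Lambda(\e^{v\cdot x}),
\]
where~$\Lambda$ is a finite linear combination of derivatives of point evaluations in~$v$.
It satisfies $\Lambda(QF)=Q(v^0)\Lambda(F)$, so its support lies in the orbit $\mathfrak S_Mv^0$.
We let~$\Lambda$ act on functions holomorphic near this orbit.

We first translate the boundary conditions.
Put $\delta=\pa_{i+1}-\pa_i$.
By Lemma~\ref{lem:domain}\eqref{it:out}, the component $\psi_{1,\dots,2,\dots,1}$ is the restriction of $\beta^{-1}\delta\psi_\circ$ to the wall $x_i=x_{i+1}$.
Insert this in the eigenvalue equation for that component, and use the eigenvalue equation for~$\psi_\circ$.
We get $(\frac12\delta^2+6\gamma)\beta^{-1}\delta\psi_\circ+2\beta\psi_\circ=0$ on the wall, that is,
\[
P(\pa_{i+1}-\pa_i)\,\psi_\circ=0\qquad(x_i=x_{i+1}).
\]
Let~$s_i$ exchange~$v_i$ and~$v_{i+1}$.
The $s_i$-invariant polynomials are generated by the symbols of derivatives tangent to the wall, together with~$\sum_jv_j^2$, which acts as a scalar.
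So~$\Lambda$ kills $P(v_{i+1}-v_i)F$ for invariant~$F$.
Equivalently, for all~$F$,
\be
\label{eq:exchange}
\Lambda\bigl(P(v_{i+1}-v_i)F\bigr)=-\Lambda\bigl(P(v_{i+1}-v_i)\,s_iF\bigr).
\ee
The periodicity~\eqref{eq:periodic} becomes
\be
\label{eq:rotate}
\Lambda\bigl(F(v_M,v_1,\dots,v_{M-1})\bigr)=\Lambda\bigl(\e^{-Lv_1}F\bigr).
\ee

For an arbitrary~$F$, put
\[
F_i=F(v_i,v_1,\dots,v_{i-1},v_{i+1},\dots,v_M)\prod_{j<i}P(v_i-v_j)\prod_{j>i}P(v_j-v_i).
\]
By Eq.~\eqref{eq:exchange}, $\Lambda(F_i)=-\Lambda(F_{i+1})$.
Applying Eq.~\eqref{eq:rotate} to~$F_M$, we obtain
\[
\Lambda\Bigl(F\prod_{j>1}P(v_j-v_1)\Bigr)=(-1)^{M-1}\Lambda\Bigl(F\,\e^{-Lv_1}\prod_{j>1}P(v_1-v_j)\Bigr).
\]
So the first of the equations~\eqref{eq:Bethe} holds on the support of~$\Lambda$.
By Eq.~\eqref{eq:rotate} this support is invariant under cyclic permutations, so all the equations hold on it.
As the system is symmetric, it holds at~$v^0$.

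Suppose that~$v^0$ is regular, and let $\Theta=\prod_{i<j}P(v_i-v_j)$.
The function $P(v_{i+1}-v_i)\,\Theta$ is $s_i$-invariant and invertible near the orbit.
So by Eq.~\eqref{eq:exchange} the functional $\Lambda'(F)=\Lambda(F/\Theta)$ is antisymmetric.
Antisymmetrizing~$\Theta F$, we find for entire~$F$ that
\[
\Lambda(F)=\Lambda'(\Theta F)=\frac1{M!}\,\Lambda'\Bigl(\Sh(F)\prod_{i<j}(v_i-v_j)\Bigr)=c\,\Sh(F)(v^0),
\]
with~$c$ independent of~$F$.
Thus $\psi_\circ=c\,\Psi_\circ(v^0)$.
The other components agree as well, by Eq.~\eqref{eq:jump}, Lemma~\ref{lem:domain}\eqref{it:out}, and downward induction on the number of particles.

Conversely, let~$v$ be a regular solution of Eq.~\eqref{eq:Bethe} with distinct entries.
Then $\Psi_\circ(v)\neq0$.
Multiplying the equations with~$i$ in a subset~$I$ gives
\[
\e^{L\sum_{i\in I}v_i}\prod_{i\in I,\,j\notin I}\zeta(v_j-v_i)=\prod_{i\in I,\,j\notin I}\zeta(v_i-v_j).
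\]
By Eqs.~\eqref{eq:shuffle} and~\eqref{eq:Psishuffle}, this implies Eq.~\eqref{eq:periodic} for~$\Psi(v)$.
So~$\Psi(v)$ is an eigenvector of~$H$, by Theorem~\ref{thm:1} and Lemma~\ref{lem:domain}\eqref{it:in}.
Finally, $I_r\Psi(v)-\sum_j(-\i v_j)^r\Psi(v)$ has zero top component, so it vanishes by Lemma~\ref{lem:domain}\eqref{it:top}.
\end{proof}

\end{document}
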